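\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\qed{\hfill$\blacksquare$\bigskip}
\def\K{{\mathbb K}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\PQSym{{\bf PQSym}}
\def\G{{\bf G}}
\def\h{{\bf H}}
\def\pa{{\bf a}}
\def\pb{{\bf b}}
\def\pc{{\bf c}}
\def\Park{{\rm Park}}
\def\id{{\rm id}}
\def\gr{\triangleright}

\title[Ordered forests: two short proofs]{Short proofs for the Hopf algebra of
ordered forests and its polynomial realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foissy, Novelli and Thibon have realized the Hopf algebra of ordered forests
by noncommutative polynomials. We show that a linear change of variables
reduces the faithfulness of this realization to reading one coefficient. We
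also give a short proof that this algebra is isomorphic to the dual Hopf
algebra of parking functions, in which an elementary lemma on Hopf modules
replaces the theory of duplicial and dendriform structures. Both proofs work
over any field.
\end{abstract}

\maketitle

\section{Introduction}

Cutting a rooted forest into a lower and an upper part defines the coproduct
of the Connes-Kreimer Hopf algebra~\cite{CK}. The same rule applies to plane
forests~\cite{Fo1} and to forests with totally ordered vertices~\cite{FU}. The
last of these algebras, denoted by $\h_o$, contains the second one and
projects onto the first.

The main theorem of Foissy, Novelli and Thibon \cite[Theorem 3.2]{FNT} is that
$\h_o$ has a \emph{polynomial realization}. Forests are represented by
linearly independent polynomials $S^\FF$, the product is that of polynomials,
and the coproduct comes from doubling the alphabet. The algebra so realized is
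moreover isomorphic to the dual $\PQSym^*$ of the Hopf algebra of parking
functions \cite[Theorem 3.1]{FNT}. We give a simpler proof of each statement
(Theorems~\ref{real} and~\ref{iso} below).

In the realization theorem, the product and coproduct formulas are direct
verifications, which we carry out as in~\cite{FNT}. The real issue is linear
independence, since the $S^\FF$ have many words in common. In \cite{FNT}, they
are separated by introducing a bidegree on words, ordering the bidegrees
lexicographically, and determining the leading component of each $S^\FF$. We
keep from there the idea of looking at a word with distinct subscripts, but
the rest becomes unnecessary. After a linear change of variables, each $S^\FF$
contains a monomial which occurs in no other one. The same change of variables
identifies the realization with a second one, given separately in~\cite{FNT}.
Later constructions~\cite{Fo4,Gir} deal with other algebras and other
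alphabets.

The isomorphism with $\PQSym^*$ is the deeper statement. Its proof is only
outlined in~\cite{FNT}, and relies on Foissy's rigidity theorem for
$Dup$-$Dend$ bialgebras~\cite{Fo2}. This uses in turn the descriptions of the
free duplicial and free dendriform algebras by decorated plane forests.
Another route~\cite{Fo3}, in characteristic different from $2$, starts from
the freeness and cofreeness of both algebras, and classifies such Hopf
algebras by constructing nondegenerate Hopf pairings.

We borrow from~\cite{Fo2} the splitting of the coproduct according to the last
vertex, the idea of grafting on this vertex, and the count of totally
primitive elements by Hilbert series. The new point is to number the grafted
forest \emph{first}, so that the last vertex stays last. The compatibility
relations are then those of ordinary Hopf modules, and two applications of a
lemma of Larson and Sweedler~\cite{LS}, whose short proof is recalled, give
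the isomorphism. For a general link between rigidity theorems and generalized
Hopf modules, see~\cite{LMW}.

\section{Forests and words}

The ground field $\K$ is arbitrary, except in Section~\ref{comm}. We write
$[n]=\{1,\ldots,n\}$.

\subsection{Reminders on ordered forests}

An \emph{ordered forest} $\FF$ is a rooted forest on a vertex set $[n]$. We
encode it by its \emph{parent map} $f:[n]\to[n]$, with $f(v)=v$ when $v$ is a
root. For $I\subseteq[n]$, let $\FF_{|I}$ be the forest induced on $I$,
renumbered increasingly, and let $I^c=[n]\setminus I$. We call $I$ a
\emph{lower set} if $f(I)\subseteq I$.

Ordered forests form a basis of the graded connected Hopf algebra
$\h_o$~\cite{FU}. The product $\FF\GG$ is the disjoint union, the vertices of
$\FF$ being numbered first, and
\begin{equation}\label{cop}
\Delta\FF=\sum_{I\ \text{lower set}}\FF_{|I}\otimes\FF_{|I^c}.
\end{equation}
This is the usual sum over admissible cuts, the cut attached to $I$ being the
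set of roots of $\FF_{|I^c}$.

\subsection{Doubling an alphabet}

A \emph{polynomial} is a possibly infinite linear combination of words of
bounded length. If $w$ is a word over the disjoint union of two alphabets $A$
and $B$, we denote by $w_A$ and $w_B$ its subwords in $A$ and in $B$. Letting
$A$ commute with $B$ amounts to replacing $w$ by $w_A\otimes w_B$.

\section{The realization of $\h_o$}

\subsection{A change of variables}

Following~\cite{FNT}, let
\begin{equation}
A=\{a_{ij}\mid 0\le i<j\},\qquad a_{ij}\prec a_{kl}\iff j=k.
\end{equation}
If $B$ is a second copy of $A$, then $A\oplus B$ is their disjoint union, with
the additional relations $a\prec b$ for all $a\in A$ and $b\in B$. Over any of
these alphabets, a word $w_1\cdots w_n$ is \emph{$\FF$-compatible} if
$w_{f(v)}\prec w_v$ whenever $v$ is not a root, and $S^\FF$ is the sum of the
$\FF$-compatible words.

\begin{theorem}\label{real}
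The map $\FF\mapsto S^\FF(A)$ is a realization of $\h_o$: the $S^\FF(A)$ are
linearly independent, $S^\FF S^\GG=S^{\FF\GG}$, and, when $A$ commutes with
$B$,
\begin{equation}\label{double}
S^\FF(A\oplus B)
=\sum_{I\ \text{\rm lower set}}S^{\FF_{|I}}(A)\otimes S^{\FF_{|I^c}}(B).
\end{equation}
\end{theorem}

\Proof For $j\ge1$, set
\begin{equation}\label{change}
a_{jj}=a_{0j}+a_{1j}+\cdots+a_{j-1,j}.
\end{equation}
Replacing each $a_{0j}$ by $a_{jj}$ is an invertible linear change of
variables. It applies to infinite sums, as it only mixes the finitely many
letters with a given second subscript.

Let $h(v)$ be the second subscript of $w_v$. Compatibility means that the
first subscript of $w_v$ is $h(f(v))$, unless $v$ is a root, in which case it
is free. Summing over the free subscripts gives
\begin{equation}\label{diag}
S^\FF(A)=\sum_h a_{h(f(1)),h(1)}\cdots a_{h(f(n)),h(n)},
\end{equation}
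where $h:[n]\to\{1,2,\ldots\}$ increases strictly from parent to child. Choose
an injective such $h$, by listing parents before their children. If its
monomial occurs in the expansion~\eqref{diag} of a forest $\GG$ with parent
map $g$, then $h\circ g=h\circ f$, so $\GG=\FF$. This monomial has thus
coefficient $1$ in $S^\FF$ and $0$ in every other $S^\GG$, which proves
independence.

No edge of $\FF\GG$ joins $\FF$ to $\GG$, whence the product formula. For
\eqref{double}, sort the words $w$ by the set $I$ of positions of their
letters from $A$. Since $b\prec a$ never holds, $I$ must be a lower set. Since
$a\prec b$ always holds, the only remaining conditions are that $w_A$ be
$\FF_{|I}$-compatible and $w_B$ be $\FF_{|I^c}$-compatible.
\qed

For example, let $\bullet$ be the forest with one vertex, and $T_r$ the tree
on $\{1,2\}$ with root $r$. In the original variables, $S^{\bullet\bullet}$
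contains all words of length $2$. In the new ones,
\begin{equation}
S^{\bullet\bullet}=\sum_{i,j}a_{ii}a_{jj},\qquad
S^{T_1}=\sum_{i<j}a_{ii}a_{ij},\qquad
S^{T_2}=\sum_{i<j}a_{ij}a_{ii}.
\end{equation}

The rest of this section records that the proof covers three variants
from~\cite{FNT}.

\subsection{Loops at the roots}

The second realization \cite[Section 3.3]{FNT} uses letters $a_{ij}$ with
$1\le i\le j$, and $a_{ij}\prec a_{jk}$ for $j<k$. Roots carry diagonal
letters, and the additional relations in $A\oplus B$ are $a\prec b_{kk}$. Its
polynomials are exactly the right-hand sides of~\eqref{diag}, so they are
independent and multiplicative. In the proof of~\eqref{double}, an edge
between $I$ and $I^c$ now forces the child to carry a diagonal letter, which
is just what is required of a root of $\FF_{|I^c}$.

\subsection{Commuting variables}\label{comm}

When the letters commute, $S^\FF$ depends only on the unlabelled forest
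underlying $\FF$. The monomial of an injective $h$ lists the values of the
parent map of a copy of $\FF$. It therefore occurs in $S^\GG$ only if $\GG$ is
isomorphic to $\FF$, and then with a positive integer coefficient. In
characteristic zero, we thus get a realization of the Connes-Kreimer algebra.

\subsection{Endofunctions}

Let $f:[n]\to[n]$ be any map, its fixed points playing the role of the roots,
and take the letters $a_{ij}$ with $i,j\ge1$ and $i\ne j$. The product and the
coproduct are computed as before, the restriction of $f$ to a subset fixing
the points that $f$ sends outside it. For independence in degree $n$, set
$a_{ij}=0$ unless $j\le n$ and $i\le n+1$, and replace the variable
$a_{n+1,j}$ by $a_{jj}=\sum_{i\ne j}a_{ij}$. Then \eqref{diag} holds with $h$
running over the maps $[n]\to[n]$ such that $h(f(v))\ne h(v)$ whenever
$f(v)\ne v$, and we choose $h=\id$.

\section{Ordered forests and parking functions}

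We use Sweedler's notation without summation signs: $\Delta x=x'\otimes x''$
for the full coproduct, $m_{-1}\otimes m_0$ for a left coaction, and
$m_0\otimes m_1$ for a right one.

\subsection{Reminders on Hopf modules}

\begin{lemma}[Larson and Sweedler \cite{LS}]\label{hopfmod}
Let $H$ be a Hopf algebra, and $M$ a left $H$-module with a left coaction
$\delta$ such that $\delta(xm)=\Delta(x)\delta(m)$. Let
$V=\{v\in M\mid\delta v=1\otimes v\}$. Then the action $H\otimes V\to M$ is
bijective.
\end{lemma}

\Proof Let $\nu$ be the antipode and $E(m)=\nu(m_{-1})m_0$. Then $E(m)\in V$,
since
\begin{equation}
\delta E(m)=\nu(m_{-2})m_{-1}\otimes\nu(m_{-3})m_0=1\otimes E(m).
\end{equation}
Moreover, $m_{-1}E(m_0)=m$, and $E(xv)=\varepsilon(x)v$ for $v\in V$. Hence
$m\mapsto m_{-1}\otimes E(m_0)$ is the inverse of the action.
\qed

\subsection{A normal form}

Let $H$ be a graded connected Hopf algebra with finite-dimensional components,
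and $H_+$ its augmentation ideal. We say that $H$ is \emph{marked} if it
carries the following two graded structures.

First, the coproduct of $H_+$ splits as $\Delta=\lambda+\rho$, where
$\lambda:H_+\to H\otimes H_+$ and $\rho:H_+\to H_+\otimes H$ are commuting
coactions:
\begin{equation}\label{bico}
\begin{gathered}
(\Delta\otimes\id)\lambda=(\id\otimes\lambda)\lambda,\qquad
(\lambda\otimes\id)\rho=(\id\otimes\rho)\lambda,\\
(\rho\otimes\id)\rho=(\id\otimes\Delta)\rho.
\end{gathered}
\end{equation}
Their counit axioms follow from that of $\Delta$. Second, $H_+$ has a left
$H$-module structure $\gr$. We require that, for $x\in H$ and $m\in H_+$,
\begin{align}
\lambda(xm)&=x'm_{-1}\otimes x''m_0,\label{r1}\\
\lambda(x\gr m)&=m_{-1}\otimes(x\gr m_0),\label{r2}\\
\rho(x\gr m)&=(x'\gr m_0)\otimes x''m_1.\label{r3}
\end{align}

\begin{proposition}\label{rigid}
Two marked Hopf algebras with the same Hilbert series are isomorphic as graded
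Hopf algebras.
\end{proposition}

\Proof Consider the graded subspaces
\begin{equation}
V=\{v\in H_+\mid\lambda v=1\otimes v\},\qquad
P=\{p\in V\mid\rho p=p\otimes1\}.
\end{equation}
By \eqref{r1} and Lemma~\ref{hopfmod}, the product $H\otimes V\to H_+$ is
bijective. Now $H\gr V\subseteq V$ by~\eqref{r2}, and
$\rho(V)\subseteq V\otimes H$ by the second relation in~\eqref{bico}. Flip the
two factors of both $\Delta$ and $\rho$. Then $H$ remains a Hopf algebra,
being graded and connected, and \eqref{r3} becomes the hypothesis of the lemma
for the module $(V,\gr)$. So $\gr:H\otimes P\to V$ is bijective too.
Altogether, we have a bijection
\begin{equation}\label{normal}
H\otimes H\otimes P\longrightarrow H_+,\qquad
x\otimes y\otimes p\longmapsto x\,(y\gr p).
\end{equation}
Adding \eqref{r2} and \eqref{r3}, we also find
\begin{equation}\label{cocycle}
\Delta(y\gr p)=1\otimes(y\gr p)+(y'\gr p)\otimes y''.
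\end{equation}

By \eqref{normal}, the Hilbert series satisfy $H(t)-1=H(t)^2P(t)$. Hence, if
$\tilde H$ is marked and has the same series as $H$, there is a graded linear
bijection $\theta:P\to\tilde P$. Define $\varphi:H\to\tilde H$ by
\begin{equation}\label{phi}
\varphi(1)=1,\qquad
\varphi\bigl(x\,(y\gr p)\bigr)=\varphi(x)\bigl(\varphi(y)\gr\theta(p)\bigr).
\end{equation}
As $p$ has positive degree, \eqref{normal} shows by induction on the degree
that $\varphi$ is well defined and bijective. Replacing $x$ by $zx$
in~\eqref{phi} gives $\varphi(zm)=\varphi(z)\varphi(m)$, by induction on the
degree of $m$. Finally, if $\Delta\varphi$ and $(\varphi\otimes\varphi)\Delta$
agree on $x$ and on $y$, they agree on $y\gr p$ by~\eqref{cocycle}, and so on
$x\,(y\gr p)$ by multiplicativity. By induction, they are equal.
\qed

{\bf Note.} Equation~\eqref{cocycle} is the cocycle relation of Connes and
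Kreimer, and \eqref{phi} is the recursion behind their universal
property~\cite{CK,Fo1}.

\subsection{Reminders on parking functions}

A \emph{parking function} is a word $\pa=a_1\cdots a_n$ of positive integers
having at least $k$ letters $\le k$, for every $k\le n$. If it has exactly
$k$ of them, $k\in\{0,\ldots,n\}$ is a \emph{breakpoint}.

From now on, $A$ and $B$ are two copies of the positive integers, and $A+B$ is
their ordinal sum, with $b-a=\infty$ for $a\in A$ and $b\in B$. The
\emph{parkization} $\Park(w)$ of a word $w$ replaces each letter $s$ by an
integer $\bar s$. The smallest letter becomes $1$, and if $r<s$ are
consecutive among the values occurring in $w$,
\begin{equation}
\bar s=\min\bigl(\bar r+(s-r),\ 1+\#\{i\mid w_i<s\}\bigr).
\end{equation}
This preserves the relative order of the letters, equalities included.

We use the standard description of $\PQSym^*$, due to Novelli and
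Thibon~\cite{NT}. It has the basis $\G_\pa=\sum_{\Park(w)=\pa}w$, its product
is that of polynomials, and its coproduct is
\begin{equation}\label{copG}
\Delta\G_\pa=\G_\pa(A+B)
=\sum_{k\ \text{breakpoint}}\G_{\pa_{\le k}}\otimes\G_{\pa_{>k}}.
\end{equation}
Here $\pa_{\le k}$ is the subword of letters $\le k$, and $\pa_{>k}$ is the
subword of the other letters, each decreased by $k$. The term indexed by $k$
comes from the words with $k$ letters in $A$.

\subsection{The isomorphism}

\begin{theorem}\label{iso}
The graded Hopf algebras $\h_o$ and $\PQSym^*$ are isomorphic.
\end{theorem}

\Proof Both have dimension $(n+1)^{n-1}$ in degree $n$ (see, \emph{e.g.},
\cite[Chapter 5]{Sta}). By Proposition~\ref{rigid}, it suffices to mark them.

\smallskip
\emph{Forests.} Let $\rho$ collect the terms of~\eqref{cop} in which $I$
contains the last vertex, and $\lambda$ the other ones. The relations
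\eqref{bico} describe the parts of the iterated coproduct in which the last
vertex lies in the third, second and first factor respectively. Relation
\eqref{r1} holds because, for $\GG$ nonempty, the last vertex of $\FF\GG$ is
that of $\GG$.

Let $\FF\gr\GG$ be obtained from $\FF\GG$ by making each root of $\FF$ a child
of the last vertex. This vertex stays last, so $\gr$ is a left action. A lower
set of $\FF\gr\GG$ which misses the last vertex misses all of $\FF$, and is
just a lower set of $\GG$ missing that vertex. This gives~\eqref{r2}. A lower
set which contains it is the union of an arbitrary lower set of $\FF$ and a
lower set of $\GG$ containing it. The surviving grafting edges then all lie in
the lower part, which gives~\eqref{r3}.

\smallskip
\emph{Parking functions.} Let $\rho\G_\pa$ collect the words of $\G_\pa(A+B)$
ending in $A$, and $\lambda\G_\pa$ those ending in $B$. These are the terms
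of~\eqref{copG} with $k\ge a_n$ and with $k<a_n$. Relations \eqref{bico} and
\eqref{r1} hold as above, with the last letter in place of the last vertex.

For words $u$ and $v$, with $v$ nonempty, set
\begin{equation}
u\gr v=
\begin{cases}
uv&\text{if no letter of $u$ is smaller than the last letter of $v$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
This is a left action. Since parkization preserves relative order,
$\G_\pa\gr\G_\pb$ is, over $A$ as well as over $A+B$, the sum of those terms
$\G_\pc$ of $\G_\pa\G_\pb$ for which none of the first $|\pa|$ letters of
$\pc$ is smaller than its last letter. So $\gr$ restricts to $\PQSym^*$. For
words over $A+B$, letting $A$ commute with $B$ turns $u\gr v$ into
\begin{equation}
\begin{cases}
v_A\otimes(u\gr v_B)&\text{if $v$ ends in $B$ and $u$ is a word over $B$,}\\
0&\text{if $v$ ends in $B$ and $u$ has a letter in $A$,}\\
(u_A\gr v_A)\otimes u_Bv_B&\text{if $v$ ends in $A$.}
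\end{cases}
\end{equation}
The first two cases give~\eqref{r2}, and the third gives~\eqref{r3}.
\qed

For example, in degrees $1$ and $2$, the space $P$ is spanned by $\bullet$ and
$T_1+T_2-{\bullet\bullet}$ for $\h_o$, and by $\G_1$ and $\G_{11}$ for
$\PQSym^*$. Let $\theta$ match these bases. Since $T_2={\bullet}\gr{\bullet}$,
\begin{equation}
\begin{split}
\varphi({\bullet\bullet})&=\G_{11}+\G_{12}+\G_{21},\\
\varphi(T_2)&=\G_{11}+\G_{21},\\
\varphi(T_1)&=\G_{11}+\G_{12}.
\end{split}
\end{equation}

\end{document}
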